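\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\qc}{{\rm qc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Homogeneously incompatible sets of gradients\\ can meet at an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two phases are incompatible if no gradient Young measure uses both of them, and
homogeneously incompatible if no homogeneous one does. The first property implies
metastability, while the second can be tested with quasiconvex functions. Ball \&
James asked whether the two are equivalent, as they are for $2\times2$ matrices. We
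prove that they are not, for $m\times n$ matrices with $m,n\ge3$ or with $m\ge4$,
$n=2$. A single matrix and a finite set can be homogeneously incompatible and yet meet
along a stress-free plane, and metastability then fails on every domain. For phases
separated by a quadratic null Lagrangian this range of dimensions is exact. With more
components the interface can exist even when the wells support no microstructure at
all. Finally we determine what survives of the transition layer estimate. If interfaces
have energy $\ep$ per unit area, the coexistence of homogeneously incompatible phases
costs at least of order $\ep\log(1/\ep)$, and this bound is sharp.
\end{abstract}

\section{Introduction}

A crystal often stays in its parent phase after a second phase has become
energetically preferable. Ball \& James \cite{BJ} showed that this can happen for a
purely geometric reason. If the deformation gradients of the two phases cannot be
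fitted together, then every nucleus of the new phase is surrounded by stressed
material, whose elastic energy outweighs the gain. The present paper concerns what it
means for two phases not to fit together.

Let the phases be described by disjoint compact subsets $K_1,K_2$ of the set
$M^{m\times n}$ of real $m\times n$ matrices. They are \emph{incompatible} if every
gradient Young measure on a domain that is supported in $K_1\cup K_2$ is supported in
just one of them. They are \emph{homogeneously incompatible} if this holds for
homogeneous gradient Young measures. The first notion is equivalent to the transition
layer estimate of \cite{BJ} and is the hypothesis of the metastability theorem there.
The second says that no spatially uniform microstructure, however complicated, mixes
the phases, and it is characterized in \cite{BJ} by the quasiconvexity of two explicit
functions. Whether the second notion implies the first is left open in
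\cite[Section 3.1]{BJ}. A positive answer would reduce incompatibility to
quasiconvexity, and for $m=n=2$ the answer is indeed positive, by work of Kirchheim \&
Sz\'ekelyhidi \cite{KS} based on Faraco \& Sz\'ekelyhidi \cite{FS}.

We show that in general the answer is negative. To describe the result in three
dimensions, let
\[
V=\{F\in M^{3\times3}:F_{12}=F_{21}=0\},\qquad
J(F)=\tfrac12\big(\operatorname{tr}(F^2)-(\operatorname{tr}F)^2\big).
\]
We prove that \emph{every} compact set $K\subset V$ on which $J>0$ is homogeneously
incompatible with $\{0\}$. On the other hand we construct a finite set $K$ of this kind
and a Lipschitz map $y:\R^3\to\R^3$ with
\[
y=0\ \text{ for }x_3\le0,\qquad Dy\in K\ \text{ a.e. for }x_3>0 .
\]
The two phases therefore coexist with no transition layer, although they cannot be
mixed. Adding the identity to a small multiple of $y$ makes the example an
orientation-preserving bi-Lipschitz deformation.

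The map $y$ is a sum of waves whose wavelength is comparable to the distance from the
plane, each wave handing over to a longer one. The main difficulty is to exclude every
way of mixing the phases homogeneously. Positivity of $J$ only excludes small volume
fractions of $K$. The linear constraints, combined with unique continuation in planes,
force any region of the parent phase in an exact solution to contain an infinite slab.
A nontrivial solution that is constant on a slab is far from affine at every large
scale. But a Lipschitz map is nearly affine at most scales around most points, and so
the parent phase can fill only a vanishing fraction of a generating sequence.

Such examples exist whenever $m,n\ge3$, or $m\ge4$ and $n=2$ (Theorem~\ref{main}). In
all remaining dimensions, positivity of a quadratic null Lagrangian on $K$ makes
$\{0\}$ and $K$ incompatible (Theorem~\ref{low}). In $M^{10\times2}$ we give an example
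in which every homogeneous gradient Young measure on $\{0\}\cup K$ is a Dirac mass
(Theorem~\ref{compact}). Thus even strong compactness of all approximate solutions does
not imply incompatibility. We also prove a transition layer estimate, with interfacial
energy, that holds for all homogeneously incompatible sets and is sharp
(Theorem~\ref{log}).

The closest earlier work is that of Iwaniec, Verchota \& Vogel \cite{IVV}. They
constructed Lipschitz maps on a half-space, vanishing on its boundary, on whose
gradients a null Lagrangian is bounded below by a positive constant. They deduced that
Hadamard's jump condition can fail for polyconvex hulls, in contrast to the
two-dimensional jump condition of Ball \& Carstensen (see \cite{BC}); related maps are
constructed in \cite{HPP}. Our maps are of this type, and the handover between waves
goes back to the counterexamples to unique continuation of Pli\'s \cite{Pl} and Miller
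\cite{Mi}. The absence of a rank-one connection between two hulls does not, however,
prevent homogeneous mixing. What is new here is a way of excluding mixing, and the
construction of interfaces within the subspaces to which it applies. The idea of
confining gradients to a subspace with few rank-one directions is familiar from
\v Sver\'ak \cite{Sv}. The estimate on distance from affine maps is due to Dorronsoro
\cite{Do}, and was brought into the regularity theory of quasiconvex integrals by
Kristensen \& Mingione \cite{KM}. For the role of the homogeneous and inhomogeneous
notions in quantitative rigidity see De Lellis \& Sz\'ekelyhidi \cite{DS} and Borken
\cite{Bo}.

Section~\ref{prelim} collects the background. Section~\ref{incomp} gives our criterion
for homogeneous incompatibility and treats low dimensions. The interfaces are
constructed in Section~\ref{interf}. Section~\ref{layer} contains the transition layer
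estimate, and Section~\ref{meta} the consequences for metastability.
Section~\ref{persp} discusses the results and the questions that they leave open.

\section{Technical preliminaries}\label{prelim}

Throughout $m,n\ge2$. We write $|F|$ for the Euclidean norm of a matrix, $|E|$ for the
Lebesgue measure of a set, and $B_r=B(0,r)$. Constants $c,C>0$ may change from line to
line.

\subsection{Gradient Young measures}

Unless stated otherwise, gradient Young measures are generated by gradients bounded in
$L^\infty$. The centre of mass of a probability measure $\nu$ is denoted by $\bar\nu$.
For compact $K$, the quasiconvexification $K^\qc$ is the compact set of centres of mass
of homogeneous gradient Young measures supported in $K$. By a \emph{quadratic null
Lagrangian} we mean a linear combination $J$ of $2\times2$ minors. Such a $J$ vanishes
on matrices of rank at most one.

We use the following facts. For the first three see \cite{KP1,KP2,Zh} or \cite{Mu}, and
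for the last see \cite[Section 3.1]{BJ}.

\begin{itemize}
\item[(Y1)] If $(\nu_x)$ is generated by gradients bounded in $L^2$ and is supported in
a fixed compact set, then a.e.\ $\nu_x$ is a homogeneous gradient Young measure.
\item[(Y2)] A homogeneous gradient Young measure $\nu$ is generated on $B_1$ by
$\bar\nu+D\phi_j$ for some bounded sequence $\phi_j$ in $W_0^{1,\infty}(B_1;\R^m)$.
\item[(Y3)] If $z_j\to z$ weakly* in $W^{1,\infty}$ then $J(Dz_j)\to J(Dz)$ weakly* in
$L^\infty$. In particular $\langle\nu,J\rangle=J(\bar\nu)$ for homogeneous gradient
Young measures $\nu$.
\item[(Y4)] If $K_1,K_2$ are homogeneously incompatible, then so are $K_1^\qc,K_2^\qc$.
In particular these two sets are disjoint, and no matrix of one differs from a matrix
of the other by a matrix of rank one.
\end{itemize}

\subsection{Distance from affine maps}

For $y:\R^n\to\R^m$ let
\[
\beta_y(x,r)=\frac1r\,\inf_{\ell\ \rm affine}
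\Big(\fint_{B(x,r)}|y-\ell|^2\Big)^{1/2}.
\]

\begin{lem}[Dorronsoro \cite{Do}]\label{dor}
If $\phi\in W^{1,2}(\R^n;\R^m)$ then
\[
\int_{\R^n}\int_0^\infty\beta_\phi(x,r)^2\,\frac{dr}r\,dx\le C\int_{\R^n}|D\phi|^2dx .
\]
\end{lem}

\begin{proof}
Take for $\ell$ the first order Taylor polynomial at $x$ of $e^{r^2\Delta}\phi$. For
$|h|\le1$ we have
\[
\big|e^{ir\xi\cdot h}-e^{-r^2|\xi|^2}(1+ir\xi\cdot h)\big|\le C\min(r|\xi|,1)^2 .
\]
Plancherel's theorem therefore gives
$\int\beta_\phi(x,r)^2dx\le Cr^{-2}\int\min(r|\xi|,1)^4|\hat\phi|^2d\xi$. It remains to
note that $\int_0^\infty r^{-3}\min(r|\xi|,1)^4dr=|\xi|^2$.
\end{proof}

\section{Incompatible sets}\label{incomp}

Let $J$ be a quadratic null Lagrangian, let $V$ be a subspace of $M^{m\times n}$, and
let $R>0$. Define
\begin{equation}\label{H}
H=H(J,V,R)=\{F\in V:\ |F|\le R,\ |F|\le RJ(F)\}.
\end{equation}
Since $|J(F)|\le C|F|^2$, there is $\kappa>0$ such that
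\begin{equation}\label{gap}
|F|\ge\kappa\ \text{ on }H\setminus\{0\},\qquad |F|^2\le R^2J(F)\ \text{ on }H .
\end{equation}
Thus $H\setminus\{0\}$ is compact. Any compact subset of $V$ on which $J>0$ lies in
$H\setminus\{0\}$ when $R$ is large.

The inequalities in \eqref{H} are convex in $(F,J(F))$. By (Y3) it follows that
$\bar\nu\in H$ for each homogeneous gradient Young measure $\nu$ supported in $H$.
Likewise $Dz\in H$ a.e.\ whenever $z_j\to z$ locally uniformly, with $Dz_j$ bounded in
$L^\infty$ and $\dist(Dz_j,H)\to0$ in $L^1_{\rm loc}$. We call a locally Lipschitz map
$z$ with $Dz\in H$ a.e.\ a \emph{solution}.

Our criterion for homogeneous incompatibility involves only exact solutions.

\begin{thm}\label{crit}
Suppose that
\begin{itemize}
\item[\rm(P)] every solution on $\R^n$ that is constant on some ball is constant on
some hyperplane.
\end{itemize}
Then $\{0\}$ and $H\setminus\{0\}$ are homogeneously incompatible.
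\end{thm}

In low dimensions a stronger conclusion holds with no further hypothesis.

\begin{thm}\label{low}
Let $m=2$ or $(m,n)=(3,2)$. If a quadratic null Lagrangian is positive on the compact
set $K\subset M^{m\times n}$, then $\{0\}$ and $K$ are incompatible.
\end{thm}

The proofs rest on three lemmas. The first is an iteration of De Giorgi type.

\begin{lem}\label{clear}
There is $\eta\in(0,\kappa^2)$ such that any solution $z$ on $B(a,r)$ with
$\fint_{B(a,r)}|Dz|^2\le\eta$ is constant on $B(a,r/2)$.
\end{lem}

\begin{proof}
For $B(b,s)\subset B(a,r)$ let $d(b,s)$ be the fraction of $B(b,s)$ on which $Dz\ne0$.
Let $\bar z$ be the mean of $z$ over $B(b,s)$. Choose $0\le\zeta\le1$ supported in
$B(b,s)$, with $\zeta=1$ on $B(b,s/2)$ and $|\nabla\zeta|\le C/s$. Minors are
divergences, so that
\[
\int\zeta J(Dz)\le\frac Cs\int_{B(b,s)}|z-\bar z|\,|Dz| .
\]
We have $J(Dz)\ge\kappa/R$ where $Dz\ne0$, and $|Dz|\le R$. H\"older's inequality and
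the Sobolev--Poincar\'e inequality thus give
\[
d(b,s/2)\le\frac Cs\Big(\fint_{B(b,s)}|z-\bar z|^{\frac n{n-1}}\Big)^{\frac{n-1}n}
\Big(\fint_{B(b,s)}|Dz|^n\Big)^{\frac1n}\le C_0\,d(b,s)^{1+\frac1n}.
\]
If $b\in B(a,r/2)$ then $d(b,r/2)\le2^n\eta/\kappa^2$. Choose $\eta$ so small that this
implies $C_0d(b,r/2)^{1/n}\le\frac12$. Then $d(b,2^{-k}r)\to0$ as $k\to\infty$, for
every such $b$. By the Lebesgue density theorem $Dz=0$ a.e.\ in $B(a,r/2)$.
\end{proof}

\begin{lem}\label{liou}
Let $z$ be a solution on $\R^n$ that is constant on a hyperplane. If
$\liminf_{r\to\infty}\beta_z(0,r)=0$ then $z$ is constant.
\end{lem}

\begin{proof}
Let $r_k\to\infty$ with $\beta_z(0,r_k)\to0$. A subsequence of
$z_k(x)=(z(r_kx)-z(0))/r_k$ converges locally uniformly. The limit is affine on $B_1$
and vanishes on a hyperplane through the origin. Its gradient on $B_1$ therefore has
rank at most one, and so by \eqref{gap} and (Y3)
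\[
\int_{B_1}|Dz_k|^2\le R^2\int_{B_1}J(Dz_k)\to0 .
\]
By Lemma~\ref{clear}, $z$ is constant on $B_{r_k/2}$ for all large $k$.
\end{proof}

The third lemma is a unique continuation property. For $n=2$ it is a classical fact
about quasiregular maps.

\begin{lem}\label{uc}
Let $m=2$, and let $z$ be a solution on a connected open set $\Omega\subset\R^n$. If
$Dz=0$ on a set of positive measure then $z$ is constant.
\end{lem}

\begin{proof}
By Lemma~\ref{clear} at a point of density, $z$ is constant on a ball, and we may
assume that it vanishes there. Write $u=z_1$. Then $J(Dz)=X\cdot\nabla u$, where
$X=S\nabla z_2$ for a constant skew matrix $S$, so that $\operatorname{div}X=0$. From
\eqref{gap} we obtain $|Dz|\le C|\nabla u|$. Hence $|X|\le C|\nabla u|$ and
$X\cdot\nabla u\ge R^{-2}|\nabla u|^2$. It follows that
$\operatorname{div}(a\nabla u)=0$, where
\[
a=|\nabla u|^{-2}\big((X\cdot\nabla u)\mathbf 1+X\otimes\nabla u-\nabla u\otimes X\big)
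\]
if $\nabla u\neq0$, and $a=\mathbf 1$ otherwise. The matrix $a$ is bounded and
uniformly elliptic. So the first component of any solution obeys the strong maximum
principle \cite[Theorem 8.19]{GT}.

Next let $f_j(t)=\min(\max(jt,0),1)$ and $0\le\zeta\in C_c^\infty(\Omega)$. Since
$|\nabla u|\le RX\cdot\nabla u$,
\[
\int\zeta|\nabla f_j(\pm u)|\le R\int\zeta f_j'(\pm u)\,X\cdot\nabla u
=\mp R\int f_j(\pm u)\,X\cdot\nabla\zeta\le C\int|\nabla\zeta| .
\]
Letting $j\to\infty$ we see that $\{u>0\}$ and $\{u<0\}$, and hence also $Z=\{u=0\}$,
have locally finite perimeter in $\Omega$.

Suppose that $u\not\equiv0$. Then $Z$ and its complement have positive measure, so the
reduced boundary $\partial^*Z$ has positive $\mathcal H^{n-1}$ measure. In a partition
into sets of finite perimeter, $\mathcal H^{n-1}$-a.e.\ point either has density one
for one of the sets or lies in the reduced boundaries of two of them
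\cite[Theorem 4.17]{AFP}. Thus there is $x_0\in\partial^*Z$ at which one of the other
two sets, say $\{u<0\}$, has density zero.

For a suitable sequence $r_k\to0$ the maps $z^{(k)}(x)=(z(x_0+r_kx)-z(x_0))/r_k$
converge locally uniformly to a solution $\tilde z$ on $\R^n$. Its first component is
nonnegative and vanishes on a half-space, and hence vanishes identically. Therefore
$J(D\tilde z)=0$, and
$\int_{B_1}|Dz^{(k)}|^2\le R^2\int_{B_1}J(Dz^{(k)})\to0$. By Lemma~\ref{clear}, $u$ is
constant near $x_0$, which contradicts $x_0\in\partial^*Z$. Thus $u\equiv0$, and so
$Dz=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Suppose that $\nu$ is a homogeneous gradient Young measure supported in $H$ with
$0<\nu(\{0\})<1$. Then $A=\bar\nu\in H$ and $J(A)=\langle\nu,J\rangle>0$, so that
$|A|^2\ge\kappa^2>\eta$. Let $\phi_j$ be as in (Y2), extended by zero, and put
$y_j(x)=Ax+\phi_j(x)$ on $\R^n$. The gradients $Dy_j$ are uniformly bounded, and
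$d_j=\dist(Dy_j,H)$ tends to zero in $L^1(\R^n)$.

We first select a good point. The sets $E_j=\{x\in B_1:|Dy_j(x)|^2<\eta\}$ satisfy
$\liminf|E_j|\ge\nu(\{0\})|B_1|>0$. Put $\ep_j=\|d_j\|_{L^1}^{1/2}+1/j$. By the
Hardy--Littlewood maximal inequality, the condition
\begin{equation}\label{good1}
\sup_{r>0}\fint_{B(x,r)}d_j\le\ep_j
\end{equation}
fails on a set of measure at most $C\ep_j$. Since $\beta_{y_j}=\beta_{\phi_j}$,
Lemma~\ref{dor} shows that the condition
\begin{equation}\label{good2}
\int_0^\infty\beta_{y_j}(x,r)^2\,\frac{dr}r\le\Lambda
\end{equation}
fails on a set of measure at most $C/\Lambda$, with $C$ independent of $j$. Fix
$\Lambda$ large. For all large $j$ we can then choose a Lebesgue point $x_j\in E_j$ of
$|Dy_j|^2$ at which \eqref{good1} and \eqref{good2} hold.

We next select a scale. The mean of $|Dy_j|^2$ over $B(x_j,r)$ is continuous in $r$. It
is less than $\eta$ for small $r$, and tends to $|A|^2>\eta$ as $r\to\infty$. Hence it
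equals $\eta$ for some $r=r_j$. A subsequence of
\[
z_j(x)=\frac{y_j(x_j+r_jx)-y_j(x_j)}{r_j}
\]
converges locally uniformly to a map $z$, which by \eqref{good1} is a solution on
$\R^n$.

By lower semicontinuity $\fint_{B_1}|Dz|^2\le\eta$. So $z$ is constant on $B_{1/2}$ by
Lemma~\ref{clear}, and hence on a hyperplane by (P). Condition \eqref{good2} is scale
invariant, and so Fatou's lemma gives $\int_0^\infty\beta_z(0,r)^2\,dr/r\le\Lambda$.
By Lemma~\ref{liou}, $z$ is constant.

On the other hand, \eqref{gap} implies that $|F|^2\le R^2J(F)+C\dist(F,H)$ on bounded
sets. Consequently
\[
\eta=\fint_{B_1}|Dz_j|^2\le R^2\fint_{B_1}J(Dz_j)+C\ep_j
\longrightarrow R^2\fint_{B_1}J(Dz)=0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
Take $V=M^{m\times n}$ and $R$ so large that $K\subset H\setminus\{0\}$. The conclusion
of Lemma~\ref{uc} also holds if $(m,n)=(3,2)$. Indeed in that case $J(F)=\det(PF)$ for
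some $P\in M^{2\times3}$. The lemma applies to $Pz$, with a larger $R$, and if $Pz$ is
constant then $|Dz|\le RJ(Dz)=0$. In both cases (P) holds, so that $\{0\}$ and $K$ are
homogeneously incompatible.

Now let $(\nu_x)$ be a gradient Young measure on a domain, supported in $\{0\}\cup K$,
and let $Dz(x)=\bar\nu_x$. By (Y1), $z$ is a solution, and for a.e.\ $x$ either
$\nu_x=\delta_0$, or $\supp\nu_x\subset K$ and $J(Dz(x))>0$. If the first alternative
occurs on a set of positive measure, then $z$ is constant and the second occurs only on
a null set.
\end{proof}

\section{Interfaces between homogeneously incompatible sets}\label{interf}

\subsection{Finite sets}

The following theorem answers the question of \cite{BJ}.

\begin{thm}\label{main}
Let $m,n\ge3$, or let $m\ge4$ and $n=2$. There exist a finite set
$K\subset M^{m\times n}$, a quadratic null Lagrangian that is positive on $K$, and a
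Lipschitz map $y:\R^n\to\R^m$ such that
\begin{itemize}
\item[\rm(i)] $\{0\}$ and $K$ are homogeneously incompatible;
\item[\rm(ii)] $y=0$ in $\{x_n\le0\}$, and $Dy\in K$ a.e.\ in $\{x_n>0\}$.
\end{itemize}
In particular $\{0\}$ and $K$ are not incompatible.
\end{thm}

By Theorem~\ref{low} the statement is false for every other pair $m,n\ge2$. There are
two basic cases:
\begin{itemize}
\item[(a)] $m=n=3$, $\ V=\{F_{12}=F_{21}=0\}$, and
$J(F)=\frac12\big(\operatorname{tr}(F^2)-(\operatorname{tr}F)^2\big)$;
\item[(b)] $m=4$, $n=2$, $\ V=\{F_{41}=0\}$, and
$J(F)=(F_{11}F_{22}-F_{12}F_{21})+(F_{31}F_{42}-F_{32}F_{41})$.
\end{itemize}
In case (a), $J$ is minus the sum of the principal $2\times2$ minors, and on $V$
\begin{equation}\label{Ja}
J(F)=F_{13}F_{31}+F_{23}F_{32}-(F_{11}+F_{22})F_{33}-F_{11}F_{22}.
\end{equation}

\begin{lem}\label{pin}
In cases {\rm(a)} and {\rm(b)}, property {\rm(P)} holds for every $R$.
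\end{lem}

\begin{proof}
(a) Let the solution $z$ be constant on a product $U_1\times U_2\times U_3$ of open
intervals. As $z_1$ does not depend on $x_2$, it is constant on
$U_1\times\R\times U_3$. On this set \eqref{Ja} reduces to $J(Dz)=\det G$, where $G$ is
the gradient of $(z_3,z_2)$ with respect to $(x_2,x_3)$. Thus $|G|\le R$ and
$|G|\le R\det G$. For a.e.\ $x_1\in U_1$ we can apply Lemma~\ref{uc} to $(z_3,z_2)$ on
the strip $\R\times U_3$. By continuity, $z$ is constant on $U_1\times\R\times U_3$.

As $z_2$ does not depend on $x_1$, it is constant on $\R^2\times U_3$. There $J(Dz)$ is
the Jacobian of $(z_3,z_1)$ with respect to $(x_1,x_3)$. Applying Lemma~\ref{uc} again,
for a.e.\ $x_2\in\R$, we find that $z$ is constant on $\R^2\times U_3$.

(b) Let $z$ be constant on $U_1\times U_2$. As $z_4$ does not depend on $x_1$, it is
constant on $\R\times U_2$, where consequently $J(Dz)=\det D(z_1,z_2)$. By
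Lemma~\ref{uc}, $(z_1,z_2)$ is constant on this strip. Hence $|Dz|\le RJ(Dz)=0$ there.
\end{proof}

\begin{lem}\label{maps}
In cases {\rm(a)} and {\rm(b)} there are a finite set $K\subset V$ on which $J>0$ and a
Lipschitz map $y$ satisfying {\rm(ii)} of Theorem~{\rm\ref{main}}.
\end{lem}

\begin{proof}
We first construct maps with $Dy\in V$ and $J(Dy)\ge c>0$ a.e.\ in $\{x_n>0\}$, and
then make them piecewise affine.

\medskip\noindent\emph{Case} (a). Define continuous amplitudes $(f,g)$ of an outgoing
wave and $(\tilde f,\tilde g)$ of an incoming wave on $[0,2]$ as follows, with
$\gamma_0=0.0199$ and $\gamma_1=0.0699$:
\[
\begin{array}{c|cccc}
 & f & g & \tilde f & \tilde g\\ \hline
0\le t\le1 & 2+t & \gamma_0+0.04\,t+0.01\,t^2 & t & 0.49\,t^2\\
1\le t\le2 & 3(2-t) & \gamma_1(2-t) & t & 0.5\,t^2-0.01
\end{array}
\]
The incoming wave starts from zero, the outgoing wave ends at zero, and
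\begin{equation}\label{match}
\tilde f(2)=f(0),\qquad \tilde g(2)=100\,g(0).
\end{equation}
Let $r_k=\frac2{99}\,100^k$ for $k\in\Z$, so that $r_{k+1}-r_k=2\cdot100^k$. For
$r=r_k+100^kt$ with $0\le t\le2$ set
\[
(f_k,g_k)(r)=\big(\tilde f(t),\,100^k\tilde g(t)\big),\qquad
(f_{k-1},g_{k-1})(r)=\big(f(t),\,100^kg(t)\big),
\]
and let $f_k=g_k=0$ outside $[r_k,r_{k+2}]$. By \eqref{match} these functions are
Lipschitz. Put $\omega_k=100^{-k}$, and let $i=i(k)$ be $1$ for even $k$ and $2$ for
odd $k$. Define
\begin{equation}\label{ya}
y=\sum_{k\in\Z}w_k,\qquad
w_k(x)=\omega_k^{-1}f_k(x_3)\sin(\omega_kx_i)\,e_i-g_k(x_3)\cos(\omega_kx_i)\,e_3 .
\end{equation}
We have $w_k(x)=100^kw_0(100^{-k}x)$, with the first two axes exchanged when $k$ is
odd. At most two terms are nonzero at any point. Hence $y$ is Lipschitz, vanishes for
$x_3\le0$, and satisfies $Dy\in V$.

Let $x_3=r_k+100^kt$. Write $\alpha=\omega_{k-1}x_{i(k-1)}$ and
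$\tilde\alpha=\omega_kx_{i(k)}$ for the phases of the two waves present. The
frequencies and the scale factors cancel in \eqref{Ja}, and we obtain
\begin{align*}
J(Dy)={}&f'g\sin^2\alpha+fg'\cos^2\alpha
+\tilde f'\tilde g\sin^2\tilde\alpha+\tilde f\tilde g'\cos^2\tilde\alpha\\
&+(f\tilde g'+\tilde fg'-f\tilde f)\cos\alpha\cos\tilde\alpha ,
\end{align*}
with all amplitudes evaluated at $t$.

For $0<t<1$ we have $g'=0.02f$ and $\tilde g'=0.98\tilde f$, so that the last term
vanishes. Moreover $f'g\ge\gamma_0$, $fg'\ge0.08$, $\tilde f'\tilde g\ge0$ and
$\tilde f\tilde g'\ge0$. Thus $J(Dy)\ge\gamma_0$.

For $1<t<2$ we have $\tilde g'=\tilde f$, so that the coefficient of the last term is
$-\gamma_1t$. Moreover $\tilde f'\tilde g\ge0.49$, $\tilde f\tilde g'\ge1$, and
$|f'g|,|fg'|\le3\gamma_1$. Thus $J(Dy)\ge0.49-5\gamma_1>0.14$.

\medskip\noindent\emph{Case} (b). Choose $\zeta\in C^\infty(\R)$ that is positive on
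$(0,2)$, zero elsewhere, nondecreasing on $[0,1]$, and such that
$\sum_k\zeta(t-k)^2=1$. Let $\rho(r)=\sqrt{2r}\,\zeta(\log_2r)$ for $r>0$, and
$\rho(r)=0$ for $r\le0$. Then $\supp\rho=[1,4]$, and $\sum_k2^k\rho(2^{-k}r)^2=2r$ for
$r>0$. Identifying $\C$ with $\R^2$, put
\begin{equation}\label{Z}
Z_k(x)=2^k\rho(2^{-k}x_2)\,e^{-i2^{-k}x_1}.
\end{equation}
Then $\det DZ_k=\operatorname{Im}(\overline{\partial_1Z_k}\,\partial_2Z_k)
=(\rho\rho')(2^{-k}x_2)$. Differentiating the identity for $\rho$ gives
\begin{equation}\label{flux}
\sum_k\det DZ_k=1\qquad\text{for }x_2>0 .
\end{equation}
Let $y_1+iy_2=\sum_kZ_k$. Only consecutive terms overlap, and so for $x_2>0$
\[
\det D(y_1,y_2)=1+\sum_k\psi(2^{-k}x_2)\cos(2^{-k-1}x_1),
\]
where $\psi(r)=\rho(r)\rho'(r/2)+\rho(r/2)\rho'(r)$. Define
\[
y_3=-\sum_k2^{k+1}\psi(2^{-k}x_2)\sin(2^{-k-1}x_1),\qquad y_4=\max(x_2,0).
\]
Then $y$ is Lipschitz, vanishes for $x_2\le0$, and satisfies $Dy\in V$. For $x_2>0$ we
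have $J(Dy)=\det D(y_1,y_2)+\partial_1y_3=1$.

\medskip\noindent\emph{Finitely many gradients.} In both cases, apart from the
component $y_4$ in (b), $y$ is a sum of rescaled copies of one map of two variables,
and at most two copies overlap. This map is continuous and periodic in its first
variable. It vanishes outside a finite union of closed horizontal strips, on each of
which it is $C^1$. Replace it by its piecewise affine interpolant on a fine periodic
mesh of right triangles adapted to the strips. The interpolant vanishes outside the
same strips and has finitely many gradients, and its gradient is uniformly as close as
we wish to the original one.

Form the same sum with the interpolant. The new map $y$ is Lipschitz and vanishes for
$x_n\le0$. It still satisfies $Dy\in V$, since each component depends on the same
variables as before, and $J(Dy)\ge c/2$ a.e.\ in $\{x_n>0\}$ if the mesh is fine
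enough. Rescaling does not change gradients, so $Dy$ takes finitely many values a.e.\ in
$\{x_n>0\}$. Let $K$ be the set of those taken on sets of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In cases (a) and (b) take $K$ and $y$ from Lemma~\ref{maps}, and choose $R$ so that
$K\subset H\setminus\{0\}$. Then (i) follows from Lemma~\ref{pin} and
Theorem~\ref{crit}.

In higher dimensions add zero components and new variables on which $y$ does not
depend, and include in the definition of $V$ the vanishing of all new entries. The
solutions are unchanged, up to additive constants, so that (P) still holds. Finally
relabel the variables so that the interface is $\{x_n=0\}$.
\end{proof}

\subsection{Sets that support no microstructure}

The set $K$ in Theorem~\ref{main} has rank-one connections within itself, so that the
product phase can form microstructure. This is not the reason for the interface.

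\begin{thm}\label{compact}
There exist a compact set $K\subset M^{10\times2}\setminus\{0\}$ and a Lipschitz map
$y:\R^2\to\R^{10}$ such that
\begin{itemize}
\item[\rm(i)] every homogeneous gradient Young measure supported in $\{0\}\cup K$ is a
Dirac mass;
\item[\rm(ii)] $y=0$ in $\{x_2\le0\}$, while in $\{x_2>0\}$ the map $y$ is smooth and
$Dy\in K$.
\end{itemize}
\end{thm}

By (Y1), statement (i) implies that weakly convergent gradients that approach
$\{0\}\cup K$ in $L^2$ converge strongly in $L^2$.

\begin{proof}
Identify $\R^{10}$ with $\C^5$. With $Z_k$ as in \eqref{Z}, let $Y_0$ and $Y_1$ be the
sums of the $Z_k$ over even and odd $k$ respectively. In each sum at most one term is
nonzero at any point. Let $\gamma=\pi/\log2$, and define
\[
y=\Big(Y_0,\ Y_1,\ x_2^{i\gamma}Y_0,\ x_2^{i\gamma}Y_1,\
\frac{x_2^{1+i\gamma}}{1+i\gamma}\Big)\quad\text{for }x_2>0,
\]
and $y=0$ for $x_2\le0$. Then $y(4x)=4y(x)$, and $y$ is $4\pi$-periodic in $x_1$ on the
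strip $1\le x_2\le4$. Hence $y$ is Lipschitz and $K=\{Dy(x):x_2>0\}$ is compact.

Denote the two columns of a matrix by $p,q\in\C^5$. On $K$ we have $|q_5|=1$, so that
$0\notin K$. On $\{0\}\cup K$ we have
\[
p_5=0,\qquad p_{j+2}=q_5\,p_j,\qquad p_j=\overline{q_5}\,p_{j+2}\qquad(j=1,2).
\]
Let $\nu$ be a homogeneous gradient Young measure supported in $\{0\}\cup K$. Write
$\langle\cdot\rangle$ for its averages, and put $b=\langle q_5\rangle$. The real and
imaginary parts of $p_jq_5-q_jp_5$ and of
$p_{j+2}\overline{q_5}-q_{j+2}\overline{p_5}$ are quadratic null Lagrangians. By (Y3),
\[
\langle p_{j+2}\rangle=b\,\langle p_j\rangle,\qquad
\langle p_j\rangle=\bar b\,\langle p_{j+2}\rangle\qquad(j=1,2),
\]
and so $(1-|b|^2)\langle p_j\rangle=0$.

Suppose first that $|b|<1$, so that $\langle p_1\rangle=\langle p_2\rangle=0$. The null
Lagrangian $J=\operatorname{Im}(\overline{p_1}q_1+\overline{p_2}q_2)$ then vanishes at
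$\bar\nu$. By \eqref{flux} it equals $1$ on $K$. Thus $\nu(K)=J(\bar\nu)=0$, and
$\nu=\delta_0$.

Suppose next that $|b|=1$. Then $q_5=b$ on $\supp\nu$. Hence $\nu$ is supported in the
curve $\{Dy(x_1,r):x_1\in\R\}$, where $r\in(1,4]$ is determined by $r^{i\gamma}=b$.
Choose $k\in\{0,1\}$ with $s=2^{-k}r\in(1,2]$. On the line $x_2=r$, all terms other
than $Z_k$ and $Z_{k-1}$ vanish together with their gradients. So $Dy(x_1,r)$ is a
function of $\xi=e^{-i2^{-k}x_1}$, and
\[
(p_{k+1},q_{k+1})=\xi\,\big(-i\rho(s),\,\rho'(s)\big).
\]
The choice of $\zeta$ ensures that $\rho(s)\rho'(s)>0$. Applying (Y3) to
$\operatorname{Im}(\overline{p_{k+1}}q_{k+1})$ gives
$\rho(s)\rho'(s)=|\langle\xi\rangle|^2\rho(s)\rho'(s)$. Since $|\xi|=1$, it follows
that $\xi$ is constant on $\supp\nu$, and so $\nu$ is a Dirac mass.
\end{proof}

\section{The transition layer estimate}\label{layer}

For homogeneously incompatible phases the elastic energy of a transition layer can be
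zero. We now show that a sharp lower bound reappears when interfacial energy is
included.

Let $Q=(-\frac12,\frac12)^n$ and $0<\theta<\frac12$. Let
$\varphi:M^{m\times n}\to[0,1]$ be continuous, with $\varphi=0$ on $K_1$ and
$\varphi=1$ on $K_2$. For $y\in W^{1,2}(Q;\R^m)$ with $Dy\in BV(Q)$ put
\[
\mathcal E_\ep(y)=\int_Q\dist^2(Dy,K_1\cup K_2)\,dx+\ep|D^2y|(Q).
\]
The least energy at which the two phases coexist is
\[
e(\ep)=\inf\Big\{\mathcal E_\ep(y):\ \theta\le\int_Q\varphi(Dy)\,dx\le1-\theta\Big\}.
\]
If some matrix of $K_1$ differs from a matrix of $K_2$ by a matrix of rank one, then
$e(\ep)\le C\ep$. If $K_1,K_2$ are incompatible, then $e(\ep)\ge c>0$ by the estimate
of \cite[Section 4]{BJ}.

\begin{thm}\label{log}
If the compact sets $K_1,K_2\subset M^{m\times n}$ are homogeneously incompatible, then
there is $c>0$ such that
\[
e(\ep)\ge c\,\ep\log(1/\ep)
\]
for all sufficiently small $\ep>0$. For the pairs $\{0\},K$ constructed in
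Theorems~{\rm\ref{main}} and {\rm\ref{compact}} we also have
$e(\ep)\le C\ep\log(1/\ep)$.
\end{thm}

The idea is that smoothing an interface by a fixed factor must remove a definite amount
of total variation. The local statement is the following.

\begin{lem}\label{local}
Let $K_1,K_2$ be homogeneously incompatible, let $\Lambda>0$ and let
$0<\theta'<\frac12$. There is $\tau\in(0,\frac13]$ with the following property. If
$y\in W^{1,2}(B_3;\R^m)$ satisfies
\[
\int_{B_3}\dist^2(Dy,K_1\cup K_2)\le\tau,\qquad
\theta'\le\fint_{B_1}\varphi(Dy)\le1-\theta',
\]
and if $\Sigma\ge0$ is smooth, supported in $\overline{B_{3\tau}}$ and of integral one,
then $\int_{B_1}|D^2(\Sigma*y)|\ge\Lambda$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $y_j,\Sigma_j$ with $\tau=1/j$. After subtracting
constants and passing to a subsequence, $y_j$ converges weakly in $W^{1,2}(B_3)$ to a
map $y$, and $Dy_j$ generates a Young measure $(\nu_x)$ supported in $K_1\cup K_2$. By
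(Y1) there is a measurable set $E$ such that $\supp\nu_x\subset K_2$ a.e.\ in $E$ and
$\supp\nu_x\subset K_1$ a.e.\ outside $E$. Then $Dy\in K_2^\qc$ a.e.\ in $E$, and
$Dy\in K_1^\qc$ a.e.\ outside $E$. Also $\theta'\le|E\cap B_1|/|B_1|\le1-\theta'$.

Since $\Sigma_j*y_j\to y$ in $L^2(B_1)$, we have $|D^2y|(B_1)\le\Lambda$. By (Y4) the
characteristic function of $E$ is a Lipschitz function of $Dy$. So $E$ has finite and
nonzero perimeter in $B_1$. At $\mathcal H^{n-1}$-a.e.\ point of its reduced boundary,
$Dy$ has one-sided approximate limits \cite[Theorem 3.77]{AFP}, and these belong to
$K_1^\qc$ and $K_2^\qc$. Blowing up $y$ at such a point gives a continuous map having
these two gradients on complementary half-spaces. They therefore differ by a matrix of
rank one, contrary to (Y4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{log}]
\emph{Lower bound.} Fix a smooth $\sigma\ge0$ of integral one, supported in
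$\overline{B_2}$ and positive on $\overline{B_1}$. Put $\theta'=\theta/8$, and let
$\tau$ be given by Lemma~\ref{local} for a number $\Lambda$ chosen below. Let
$r_k=r_0\tau^k$, where $r_0>0$ is small, and let $\sigma_k(x)=r_k^{-n}\sigma(x/r_k)$.
Let $\ell$ be the largest integer with $r_\ell\ge\sqrt\ep$. Let $y$ be admissible. We
may assume that $\mathcal E_\ep(y)\le\ep\log(1/\ep)$.

For $0\le k\le\ell+1$ define
\[
\Sigma_k=\sigma_k*\sigma_{k+1}*\dots*\sigma_{\ell+1},\qquad
Q_k=\{x\in Q:\dist(x,\partial Q)>4r_k\}.
\]
Since $\supp\Sigma_k\subset\overline{B_{3r_k}}$, the function $\mu_k=D^2(\Sigma_k*y)$
is defined on $Q_k$. For $k\le\ell$ we have $Q_k+\overline{B_{2r_k}}\subset Q_{k+1}$
and $\mu_k=\sigma_k*\mu_{k+1}$ on $Q_k$. Hence
$\Delta_k=\sigma_k*|\mu_{k+1}|-|\mu_k|$ is nonnegative on $Q_k$, and
\begin{equation}\label{tele}
\sum_{k=0}^\ell\int_{Q_k}\Delta_k
\le\sum_{k=0}^\ell\Big(\int_{Q_{k+1}}|\mu_{k+1}|-\int_{Q_k}|\mu_k|\Big)
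\le|D^2y|(Q).
\end{equation}
We show that each term on the left is bounded below by a positive constant.

Let $h_k(x)=\fint_{B(x,r_k)}\varphi(Dy)$ and
$S_k=\{x\in Q_k:\theta'<h_k(x)<1-\theta'\}$. We claim that
\begin{equation}\label{mixed}
|S_k|\ge c_1r_k ,
\end{equation}
where $c_1>0$ depends only on $n$ and $\theta$. Indeed $|\nabla h_k|\le C/r_k$, and
$\int_{Q_k}h_k$ differs from $\int_Q\varphi(Dy)$ by at most $Cr_k$. If $r_0$ is small,
the mean of $h_k$ over $Q_k$ therefore lies in $[4\theta',1-4\theta']$. The truncation
$\tilde h=\min(\max(h_k,\theta'),1-\theta')$ then has its mean in
$[3\theta',1-3\theta']$, and differs from this mean by at least $2\theta'$ outside
$S_k$. The Poincar\'e inequality in $L^1(Q_k)$ gives
\[
2\theta'\big(|Q_k|-|S_k|\big)\le C\int_{Q_k}|\nabla\tilde h|\le\frac{C|S_k|}{r_k},
\]
which proves \eqref{mixed}.

Let $S_k'$ be the set of $x\in S_k$ for which
\[
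r_k^{-n}\int_{B(x,3r_k)}\dist^2(Dy,K_1\cup K_2)\le\tau .
\]
By Fubini's theorem and Chebyshev's inequality,
$|S_k\setminus S_k'|\le C\tau^{-1}\ep\log(1/\ep)$. Since $r_k\ge\sqrt\ep$, we deduce
that $|S_k'|\ge c_1r_k/2$ when $\ep$ is small.

Let $x\in S_k'$. Lemma~\ref{local}, rescaled to $B(x,3r_k)$ and applied with
$\Sigma_{k+1}$, gives $\int_{B(x,r_k)}|\mu_{k+1}|\ge\Lambda r_k^{n-1}$. Thus
\[
\sigma_k*|\mu_{k+1}|(x)\ge\frac\Lambda{r_k}\,\min_{\overline{B_1}}\sigma .
\]
On the other hand, letting one derivative fall on $\sigma_k$,
\[
|\mu_k(x)|\le Cr_k^{-n-1}\int_{B(x,3r_k)}|Dy|\le\frac{C_1}{r_k},
\]
where $C_1$ depends only on $\sigma$, $K_1$ and $K_2$. Choose $\Lambda$ so that
$\Lambda\min_{\overline{B_1}}\sigma\ge C_1+1$. Then $\Delta_k\ge1/r_k$ on $S_k'$, and
so $\int_{Q_k}\Delta_k\ge c_1/2$. By \eqref{tele},
\[
|D^2y|(Q)\ge\tfrac12c_1(\ell+1)\ge c\log(1/\ep).
\]

\emph{Upper bound.} The maps $y$ of Section~\ref{interf} satisfy $|y|\le Cx_n$ for
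$x_n>0$. They also satisfy
\[
|D^2y|\big(Q\cap\{x_n>\ep\}\big)\le C\log(1/\ep).
\]
For Theorem~\ref{compact} this holds because $|D^2y|\le C/x_2$. For Theorem~\ref{main}
it holds because $O(\log(1/\ep))$ rescaled copies meet this set, and by periodicity and
scaling each contributes a bounded amount.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and
put $y_\ep=\chi(x_n/\ep)\,y$. Then $Dy_\ep$ is bounded uniformly in $\ep$, and belongs
to $\{0\}\cup K$ a.e.\ outside the layer $\ep<x_n<2\ep$. The terms of $D^2y_\ep$ in
which $\chi$ is differentiated are of order $1/\ep$ and are supported in this layer.
Hence $\mathcal E_\ep(y_\ep)\le C\ep\log(1/\ep)$. Finally
$\int_Q\varphi(Dy_\ep)\to\frac12$, so that $y_\ep$ is admissible for small $\ep$.
\end{proof}

\section{Local minimizers and metastability}\label{meta}

Let $K$ be the finite set of Theorem~\ref{main}. We lower the product wells by an
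amount $\delta>0$, setting
\[
W_\delta(F)=\min\big\{|F|^2,\ \dist^2(F,K)-\delta\big\},\qquad
I_\delta(z)=\int_\Omega W_\delta(Dz)\,dx .
\]
For small $\delta$ this energy has the well structure assumed in \cite[Section 5]{BJ},
with parent phase $\{0\}$ and product phase $K$. If the phases were incompatible, $z=0$
would be a local minimizer in $L^1$, without boundary conditions, on every domain
satisfying a cone condition. Homogeneous incompatibility gives no such conclusion.

\begin{thm}\label{metathm}
There is $\delta_0>0$ such that the following hold for $0<\delta<\delta_0$ and every
bounded domain $\Omega\subset\R^n$.
\begin{itemize}
\item[\rm(i)] The map $z=0$ is the unique minimizer of $I_\delta$ in
$W_0^{1,2}(\Omega;\R^m)$.
\item[\rm(ii)] There are uniformly Lipschitz maps $z_h$, converging uniformly to $0$ on
$\Omega$ as $h\to0$, such that $Dz_h\in\{0\}\cup K$ a.e.\ and
$I_\delta(z_h)<I_\delta(0)$.
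\end{itemize}
\end{thm}

\begin{proof}
For small $\delta$ we have $W_\delta(0)=0$. Normalize the null Lagrangian so that
$J\ge1$ on $K$. Then $J\ge\frac34$ on a neighbourhood of $K$, and outside this
neighbourhood $\dist^2(F,K)\ge c(1+|F|^2)$. Since $|J(F)|\le C|F|^2$, it follows for
small $\delta$ that
\[
W_\delta(F)+2\delta J(F)>0\qquad\text{for all }F\neq0 .
\]
As $\int_\Omega J(Dz)\,dx=0$ for $z\in W^{1,2}_0(\Omega;\R^m)$, this proves (i).

For (ii), let $b=\sup_\Omega x_n$ and $z_h(x)=y(x-(b-h)e_n)$, where $h>0$ and $y$ is
the map of Theorem~\ref{main}. Then $|z_h|\le Ch$ on $\Omega$, and
$I_\delta(z_h)\le-\delta\,|\Omega\cap\{x_n>b-h\}|<0$.
\end{proof}

Thus the parent phase is absolutely stable in a clamped specimen. In a free specimen of
any shape it transforms from the boundary with no barrier, however small the driving
force $\delta$ may be.

\section{Perspective on incompatibility}\label{persp}

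The characterization of incompatibility in \cite[Section 3.1]{BJ} has two parts: a
quasiconvexity condition, and a condition on exact gradients with values in the
quasiconvexified wells. Theorem~\ref{main} shows that the second part cannot be
dropped. Homogeneous measures describe patterns that can be repeated by translation.
They miss patterns that repeat only under dilation, and these can carry a stress-free
interface. According to Theorem~\ref{log}, such an interface may cost only a
logarithmic factor more than a classical one between rank-one connected matrices.

We have not settled every case. For $M^{2\times n}$ with $n\ge3$, and for
$M^{3\times2}$, Theorem~\ref{low} excludes counterexamples in which a quadratic null
Lagrangian separates the phases, but the general question remains open. Our sets are
not frame-indifferent, and we do not know whether the two notions agree for unions of
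wells $SO(3)U$. Nor have we shown that the homogeneous incompatibility of our examples
persists when the sets are enlarged slightly. Finally, it would be interesting to know
whether the set in Theorem~\ref{compact} can be chosen finite. This would give finitely
many matrices that support no nontrivial homogeneous microstructure and nevertheless
admit a non-affine Lipschitz solution.

\end{document}
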